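\documentclass{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Cl{\operatorname{Cl}}
\def\Spec{\operatorname{Spec}}
\def\cone{\operatorname{cone}}
\def\conv{\operatorname{conv}}

\begin{document}

\title{On the classification of smooth intrinsic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fahrner and Hausen classified the smooth projective varieties of
Picard number two whose Cox ring has one quadratic relation.
We give a short proof of their theorem by counting the monomials of
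the relation whose factors are separated by an ample class.
A variant of the argument recovers their results on full intrinsic
quadrics.
\end{abstract}

\maketitle

\section{Introduction}

Following Berchtold and Hausen~\cite{BeHa}, one calls a normal
projective variety $X$ an \emph{intrinsic quadric} if $\Cl(X)$ is
finitely generated and the Cox ring
$$
\mathcal{R}(X) \ = \ \bigoplus_{[D] \in \Cl(X)} \Gamma(X,\mathcal{O}_X(D))
$$
is the quotient of a polynomial ring by one non-zero quadratic
form~$g$, where $g$ and the finitely many variables are
$\Cl(X)$-homogeneous. The graded Cox ring and the semiample cone
$\tau_X \subseteq \Cl_\QQ(X)$ together determine~$X$.

Fahrner and Hausen~\cite{FaHa} found all smooth intrinsic quadrics of
Picard number two; see also~\cite[Chap.~3]{Fa}. Their theorem is the
counterpart of Kleinschmidt's classification in the toric
case~\cite{Kl} and extends~\cite[Thm.~9.9]{BeHa}. Related
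classifications are known for varieties with torus
action~\cite{FaHaNi,HaHiWr} and for intrinsic
Grassmannians~\cite{QuWr}. The purpose of this note is a simpler proof
of the complete statement, which reads as follows.

\begin{theorem}[{\cite[Thm.~1.1]{FaHa}}]
\label{thm:two}
Every smooth intrinsic quadric $X$ of Picard number two satisfies
$\Cl(X) \cong \ZZ^2$ and
$\mathcal{R}(X) \cong \KK[T_1,\ldots,T_n,S_1,\ldots,S_m]/\langle g \rangle$,
where
$$
g \ = \
\begin{cases}
T_1T_2 + \ldots + T_{n-1}T_n, & n \text{ even},\\
T_1T_2 + \ldots + T_{n-2}T_{n-1} + T_n^2, & n \text{ odd}.
\end{cases}
$$
These isomorphisms can be chosen such that $w_i := \deg(T_i)$,
$u_j := \deg(S_j)$ and $\tau_X$ belong to one of the following types,
where $\alpha$ denotes a non-negative integer.

\medskip
\noindent
\emph{Type~1:} $n \ge 5$, $m \ge 2$, all $w_i$ equal $(1,0)$, and
$u_j = (a_j,1)$ with $0 = a_1 \le \ldots \le a_m = \alpha$. Moreover,
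$\tau_X = \cone((1,0),(\alpha,1))$. The variety $X$ is the bundle
$\PP(\mathcal{O}_Y(a_1) \oplus \ldots \oplus \mathcal{O}_Y(a_m))$ over
the smooth quadric $Y = V(g) \subseteq \PP_{n-1}$.

\medskip
\noindent
\emph{Type~2:} $n \ge 5$, $m \ge 2$, all $u_j$ equal $(1,0)$, and
$w_i = (a_i,1)$ with $0 = a_1 \le a_i \le a_2 = \alpha$, such that each
monomial of $g$ has degree $(\alpha,2)$. Moreover,
$\tau_X = \cone((1,0),(\alpha,1))$. There is a locally trivial fibration
$X \to \PP_{m-1}$ whose fiber is the smooth quadric
$V(g) \subseteq \PP_{n-1}$.

\medskip
\noindent
\emph{Type~3:} $n \ge 5$, $m \ge 1$, all $u_j$ equal $(1,0)$, and
$w_1 = (0,1)$, $w_2 = (2,1)$, $w_3 = \ldots = w_n = (1,1)$. Moreover,
$\tau_X = \cone((2,1),(1,1))$. The variety $X$ is obtained by blowing up
$\PP_{n+m-3}$ along the smooth quadric $V(g-T_1T_2,S_1,\ldots,S_m)$.

\medskip
\noindent
\emph{Type~4:} $n \ge 6$ is even, $m \ge 0$, $w_i = (1,0)$ for odd $i$,
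$w_i = (a,1)$ for even $i$, and $u_j = (a_j,1)$, where the smallest of
$a,a_1,\ldots,a_m$ is $0$ and the largest is $\alpha$. Moreover,
$\tau_X = \cone((1,0),(\alpha,1))$. There is a locally trivial fibration
$X \to \PP_{n/2-1}$ whose fiber is $\PP_{n/2+m-2}$.

\medskip
\noindent
All data of these four types are realized by smooth intrinsic quadrics
of Picard number two.
\end{theorem}

Here $\PP(\,\cdot\,)$ is the bundle of lines. In Type~3 we have
corrected a misprinted index range of the arXiv version
of~\cite{FaHa}.

Our starting point is that of~\cite{FaHaNi,FaHa}: an ample class splits
the variables into two sides, and smoothness forces most determinants
of degrees from opposite sides to be one. The proof in~\cite{FaHa}
first excludes torsion by a discussion of three cases. It then
distinguishes which variables bound the ample cone and works out each
configuration in coordinates.

We do not use the boundary of the ample cone. Instead we single out the
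side that does not contain $\deg(g)$. No monomial of $g$ has both
factors there, and the number $k$ of monomials with one factor there
decides the type: $k=0$ gives Types~1 and~2, $k=1$ gives Type~3, and
$k \ge 2$ gives Type~4. The same choice of side disposes of torsion in
a few lines.

An intrinsic quadric is \emph{full} if $g$ is non-degenerate. As a
supplement, we show that comparing a general ample class with $\deg(g)$
also yields the other two theorems of~\cite{FaHa}. In Picard number
three, each monomial of $g$ becomes an interval on the rational line,
and a parity argument replaces the case analysis
of~\cite[Secs.~5 and~6]{FaHa}.

\begin{theorem}[{\cite[Thm.~1.4]{FaHa}}]
\label{thm:three}
The smooth full intrinsic quadrics $X$ of Picard number three are
exactly the varieties given by the following data. One has
$\Cl(X) = \ZZ^3$ and
$\mathcal{R}(X) = \KK[T_1,\ldots,T_n]/\langle T_1T_2 + \ldots + T_{n-1}T_n \rangle$
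with $n \ge 8$ even. For some integer $a \ge 0$, the relation is of
degree $(1,a,1)$ and
$$
w_1 = w_3 = (0,1,0), \qquad w_2 = w_4 = (1,a-1,1),
$$
$$
w_5 = (0,0,1), \quad w_6 = (1,a,0), \quad w_7 = (1,0,0), \quad w_8 = (0,a,1).
$$
In each further monomial, the two degrees are $w_1,w_2$, or one lies on
$\conv(w_5,w_8)$ and the other on $\conv(w_6,w_7)$. Finally,
$$
\tau_X \ = \ \cone(w_1,w_2,w_6) \cap \cone(w_1,w_6,w_8).
$$
Every such $X$ is a locally trivial bundle of projective spaces over a
smooth projective toric variety of Picard number two.
\end{theorem}

\begin{corollary}[{\cite[Thm.~1.3]{FaHa}}]
\label{cor:fano}
A smooth full intrinsic quadric that is Fano is either a smooth quadric
in $\PP_d$ with $d \ge 4$ or the flag variety
$V(T_0S_0 + \ldots + T_dS_d) \subseteq \PP_d \times \PP_d$ with
$d \ge 2$.
\end{corollary}

Theorem~\ref{thm:two} is proven in Sections~\ref{sec:basics}
to~\ref{sec:geometry}, and the supplement in Section~\ref{sec:three}.
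We quote only general facts on Cox rings and the factoriality of affine
quadrics of rank at least five. No result of~\cite{FaHa} is assumed.

\tableofcontents

\section{Basics on Cox rings and graded quadrics}
\label{sec:basics}

The ground field $\KK$ is algebraically closed and of characteristic
zero. We begin with what we need from the general
theory~\cite{ADHL}.

Let $K$ be a finitely generated abelian group and $R$ an integral
$K$-graded $\KK$-algebra with a finite system of non-zero homogeneous
generators, called the \emph{variables}. When we form cones or
determinants, or apply linear maps, a variable stands for its degree.
The quasitorus $H := \Spec \KK[K]$ acts on $\overline{X} := \Spec R$.
The \emph{support} of a point of $\overline{X}$ is the set of variables
not vanishing there. Given $u \in K$, we call a set $F$ of variables
\emph{relevant} if it is a support and $u \in \cone(F)$ holds in
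$K_\QQ$. The points with relevant support form the open set
$\widehat{X} \subseteq \overline{X}$ of $u$-semistable points. Consider
the following conditions.
\begin{itemize}
\item[(S1)] The complement of $\widehat{X}$ has codimension at least two
in $\overline{X}$.
\item[(S2)] The degrees of each relevant set generate the group $K$,
that is, $H$ acts freely on $\widehat{X}$.
\item[(S3)] The variety $\widehat{X}$ is smooth.
\end{itemize}

\begin{proposition}
\label{prop:cox}
In the above notation, the following holds.
\begin{enumerate}
\item
Let $X$ be a smooth projective variety with class group $K$, Cox ring
$R$ and ample class $u$. Then $X = \widehat{X}/H$ and
\textup{(S1)--(S3)} hold. The cone $\tau_X$ is the intersection of all
$\cone(F)$ with $F$ relevant, and its interior $\tau_X^\circ$ is the
ample cone. If $K$ is torsion free, then $R$ is factorial.
\item
Let $K$ be torsion free and $R$ factorial, and let the degrees of the
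variables be non-zero and generate a pointed cone. If
\textup{(S1)--(S3)} hold, then $\widehat{X}/H$ is a smooth projective
variety with class group $K$, Cox ring $R$ and ample class~$u$.
\end{enumerate}
\end{proposition}

For~(i), see \cite[Prop.~1.4.1.5, Sec.~1.6, Sec.~3.3.1 and
Prop.~3.3.2.9]{ADHL}, and for~(ii), see
\cite[Secs.~1.6.4 and~3.1.2]{ADHL}. The normal form in the next lemma is
that of~\cite[Prop.~2.1]{FaHa}; we obtain it from dual bases.

\begin{lemma}
\label{lem:normal}
Let $X$ be a smooth intrinsic quadric, $K = \Cl(X)$ and
$R = \mathcal{R}(X)$. There are homogeneous variables
$T_1,\ldots,T_n,S_1,\ldots,S_m$ in which the relation is
\begin{equation}
\label{eq:g}
g \ = \ T_1T_2 + \ldots + T_{2r-1}T_{2r} + T_{2r+1}^2 + \ldots + T_n^2,
\qquad n \ge 3,
\end{equation}
and the squared variables have pairwise different degrees. The degrees
of the variables are non-zero in $K_\QQ$ and generate a pointed cone. If
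$K$ is torsion free, then $g$ has at most one square and $n \ge 5$
holds.
\end{lemma}

\begin{proof}
View $g$ as a form on the vector space $V = \bigoplus V_w$, where $V_w$
has the variables of degree $w$ as its coordinates. With
$\mu := \deg(g)$, the bilinear form of $g$ pairs $V_w$ only with
$V_{\mu-w}$. Thus its radical is graded, and we choose a graded
complement $W$. For $2w \ne \mu$, take dual bases of $W_w$ and
$W_{\mu-w}$. For $2w = \mu$, split $W_w$ orthogonally into hyperbolic
planes and at most one line. Together with a homogeneous basis of the
radical, this gives~\eqref{eq:g}. We have $n \ge 3$ because $R$ is
integral.

A non-trivial non-negative relation among the degrees in $K_\QQ$ would
put a non-empty product of variables into $R_0 = \KK$. This is
impossible, as such a product is non-zero in $R$ and vanishes at the
origin.

If $K$ is torsion free, then $2w = \mu$ has at most one solution and $R$
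is factorial. The latter excludes $n = 3,4$: there $T_1$ is irreducible,
by the standard grading, and divides $T_3^2$ or $T_3T_4$ without
dividing a factor.
\end{proof}

We keep the notation $\mu = \deg(g)$ and call the $S_j$ the \emph{free}
variables.

\begin{remark}
\label{rem:quadric}
Let $g$ be as in~\eqref{eq:g} and
$\overline{X} = V(g) \subseteq \KK^{n+m}$.
\begin{enumerate}
\item
Different monomials of $g$ share no variable. Hence $F$ is a support if
and only if the number of monomials of $g$ having all their variables in
$F$ is different from one.
\item
The singular locus of $\overline{X}$ is $V(T_1,\ldots,T_n)$. So~(S3)
says that no relevant set consists of free variables only.
\item
For $n \ge 5$, the coordinate ring of $\overline{X}$ is factorial by the
theorem of Klein and Nagata; see~\cite[Exercise~II.6.5]{Ha}. Moreover,
setting one variable to zero leaves a form of rank at least three, which
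is irreducible. So any two variables cut out a subset of codimension two
in $\overline{X}$.
\end{enumerate}
\end{remark}

The last preparation is the linear algebra behind Kleinschmidt's
theorem~\cite{Kl}; compare~\cite[Prop.~4.1]{HeLaUg}.

\begin{lemma}
\label{lem:kl}
Let $A,B \subseteq \ZZ^2$ be non-empty finite sets with $\det(x,y) = 1$
for all $x \in A$ and $y \in B$. Then $A$ or $B$ consists of a single
vector. Whenever one of them does, there is a lattice basis in which
this vector is $(1,0)$ and the other set consists of vectors $(c,1)$,
the smallest $c$ being zero.
\end{lemma}

\begin{proof}
Two different vectors $x,x' \in A$ are not proportional, so the
equations $\det(x,y) = \det(x',y) = 1$ determine $y$. For the second
claim, take the single vector and any vector of the other set as a
basis. Then the other set consists of vectors $(c,1)$. Replace the
second basis vector by the one with the smallest~$c$.
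\end{proof}

\section{Picard number two: classification}
\label{sec:class}

We show that the gradings of Theorem~\ref{thm:two} are the only possible
ones.

\begin{proof}[Proof of Theorem~\ref{thm:two}, Part I]
Present the Cox ring of $X$ as in Lemma~\ref{lem:normal}. As the ample
cone is open, we find an ample class $u$ proportional neither to $\mu$
nor to the degree of a variable. Let $\det$ be the determinant on
$K/K^{\rm tors} \cong \ZZ^2$, oriented such that $\det(u,\mu) > 0$.
Split the variables into
$$
A \ := \ \{x; \ \det(x,u) > 0\},
\qquad
B \ := \ \{y; \ \det(u,y) > 0\}.
$$
The degrees, $u$ and $\mu$ lie in a pointed cone, whose rays are
linearly ordered by the sign of $\det$. Therefore
\begin{equation}
\label{eq:pos}
\det(x,y) \ \ge \ 1, \qquad \det(x,\mu) \ \ge \ 1
\qquad \text{for all } x \in A, \ y \in B,
\end{equation}
and $u \in \cone(F)$ holds if and only if $F$ meets both $A$ and $B$. In
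particular, $\widehat{X}$ avoids $V(A)$ and $V(B)$, and~(S1) gives
$|A|,|B| \ge 2$.

Because of $\det(u,\mu) > 0$, every monomial of $g$ has a factor in $B$.
So we can write
$$
g \ = \ x_1y_1 + \ldots + x_ky_k + h,
\qquad x_i \in A, \quad y_i \in B,
$$
where $h$ involves only variables from $B$. Call $(x,y) \in A \times B$
\emph{ordinary} if neither $xy$ nor $y^2$ is a monomial of $g$. Then
$\{x,y\}$ is relevant by Remark~\ref{rem:quadric}~(i). By~(S2), its two
degrees generate $K$, and thus
\begin{equation}
\label{eq:one}
\det(x,y) \ = \ 1 \qquad \text{for every ordinary pair } (x,y).
\end{equation}
By~(S3), the free variables lie all in $A$ or all in $B$.

We claim that there is an ordinary pair. Otherwise, because of
$|A| \ge 2$, every variable of $B$ occurs squared in $g$. Then $g$ is a
sum of squares and $T_1,T_2,T_3 \in B$. For $x \in A$, the set
$\{x,T_1,T_2\}$ is relevant. So $K$ is generated by the linearly
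independent elements $\deg(x), w_1$ and the element $w_2-w_1$ of order
two, and $K^{\rm tors}$ has two elements. But it contains the three
different elements $0$, $w_2-w_1$, $w_3-w_1$. This proves the claim.

Thus $K$ has two generators and rank two, so $K \cong \ZZ^2$. By
Lemma~\ref{lem:normal}, we have $n \ge 5$ and $g$ has the shape stated
in the theorem.

\medskip
\noindent
\emph{Case $k \ge 2$.}
For $i \ne j$, the pair $(x_i,y_j)$ is ordinary, which gives
$$
1 \ = \ \det(x_i,y_j) \ = \ \det(x_i,\mu) - \det(x_i,x_j).
$$
Adding the same equation with $i$ and $j$ exchanged, we obtain
$$
\det(x_i,\mu) + \det(x_j,\mu) \ = \ 2.
$$
By~\eqref{eq:pos} both summands are one, and then $\det(x_i,x_j) = 0$.
Hence all $x_i$ have the same degree, and so have all $y_i$. A monomial
$yy'$ of $h$ would give
$\det(x_1,\mu) = \det(x_1,y) + \det(x_1,y') \ge 2$. Thus $h=0$ and
$n = 2k \ge 6$.

Now the only pairs that are not ordinary are the $(x_i,y_i)$, and these
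have determinant $\det(x_i,\mu) = 1$ as well. One of $A$, $B$ contains
no free variable. It consists of $k$ variables of equal degree, one from
each monomial, which we number $T_1,T_3,\ldots,T_{n-1}$.
Lemma~\ref{lem:kl} gives Type~4.

\medskip
\noindent
\emph{Case $k \le 1$.}
As $|A| \ge 2$, the set $A$ contains a free variable and hence all of
them. The form $h$ has at least three variables and at most one square,
so it has a monomial $yy'$ with $y \ne y'$. Then~\eqref{eq:one} gives
$\det(x,\mu) = 2$ for all $x \in A$. A squared variable has degree
$\mu/2$, so we conclude
\begin{equation}
\label{eq:h}
\det(x,y) \ = \ 1 \qquad \text{for all } x \in A
\text{ and all variables } y \text{ of } h.
\end{equation}

Let $k=0$. Then $A = \{S_1,\ldots,S_m\}$ with $m \ge 2$ and
$B = \{T_1,\ldots,T_n\}$, and Lemma~\ref{lem:kl} applies to their
degrees. If all $w_i$ coincide, we are in Type~1. Otherwise, all $u_j$
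equal $(1,0)$ and $w_i = (a_i,1)$, where the $a_i$ have minimum $0$ and
some maximum $\alpha > 0$. The reflection $w \mapsto \mu - w$ permutes
the $w_i$, so it exchanges $(0,1)$ and $(\alpha,1)$. Thus
$\mu = (\alpha,2)$, and renumbering gives Type~2.

Let $k=1$. Number the variables such that $y_1 = T_1$ and $x_1 = T_2$.
By~\eqref{eq:one}, we may take $u_1 = (1,0)$ and $w_1 = (0,1)$. The
values $\det(u_1,\mu) = \det(w_2,\mu) = 2$, together with~\eqref{eq:one}
and~\eqref{eq:h}, determine the remaining degrees:
$$
\begin{array}{llcl}
\det(u_1,w_2) = 1, & \det(w_2,w_1) = 2 & \Longrightarrow & w_2 = (2,1),
\\[2pt]
\det(u_1,w_i) = 1, & \det(w_2,w_i) = 1 & \Longrightarrow & w_i = (1,1)
\text{ for } i \ge 3,
\\[2pt]
\det(u_j,w_1) = 1, & \det(u_j,w_3) = 1 & \Longrightarrow & u_j = (1,0)
\text{ for all } j.
\end{array}
$$
This is Type~3.

\medskip

In every case, $u$ lies strictly between the degrees of $A$ and those of
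$B$, that is, in the interior of the cone listed in the theorem. Part~II
shows that this cone is $\tau_X$.
\end{proof}

\section{Picard number two: geometry}
\label{sec:geometry}

It remains to realize the data, to compute the semiample cones and to
identify the varieties. The morphisms are the ones used
in~\cite[Sec.~4]{FaHa}.

\begin{proof}[Proof of Theorem~\ref{thm:two}, Part II]
Take data of one of the four types, let $\tau$ be the listed cone and
let $u \in \tau^\circ$ be any lattice point. Now let $A$ be the set of
variables of degree $(1,0)$, with $T_2$ added in Type~3, and let $B$ be
the set of the other variables. A support is relevant if and only if it
meets $A$ and $B$.

We use Remark~\ref{rem:quadric}. Condition~(S1) follows from
$|A|,|B| \ge 2$, and~(S3) holds because $A$ or $B$ contains no free
variable. All pairs in $A \times B$ have determinant one, except for
$(T_2,T_1)$ in Type~3. But a support containing $T_1$ and $T_2$ also
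contains some $T_i$ with $i \ge 3$. This gives~(S2). By
Proposition~\ref{prop:cox}~(ii), the quotient $X = \widehat{X}/H$ is a
smooth intrinsic quadric with the given graded Cox ring.

Every relevant $F$ satisfies $\tau \subseteq \cone(F)$. Equality holds
for the relevant sets $\{T_1,S_m\}$, $\{S_1,T_2\}$, $\{T_2,T_3\}$ in
Types~1, 2, 3, respectively. In Type~4, a variable of degree
$(\alpha,1)$ forms such a set with $T_1$ or with $T_3$. Thus
$\tau_X = \tau$.

\medskip
\noindent
\emph{Types~1, 2 and~4.}
The variables of $A$ define a morphism
$\varphi \colon X \to \PP_{|A|-1}$. For $x \in A$, let $U_x$ be the
chart $x \ne 0$. Use $y/x^c$, where $y \in B$ has degree $(c,1)$, as
homogeneous fiber coordinates. This identifies $\varphi^{-1}(U_x)$ with
the zero set of $g|_{x=1}$ in $U_x \times \PP_{|B|-1}$.

In Type~1, the equation involves only the base and cuts out $Y$. The
$j$-th fiber coordinate changes by the cocycle $(x/x')^{a_j}$ of
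$\mathcal{O}_Y(a_j)$, so $X$ is the stated bundle. In Type~2, the
equation involves only the fiber, and
$\varphi^{-1}(U_x) = U_x \times V(g)$. In Type~4, it is linear in the
fiber coordinates and one coefficient is $x=1$. Eliminating the
corresponding coordinate gives
$\varphi^{-1}(U_x) \cong U_x \times \PP_{n/2+m-2}$.

\medskip
\noindent
\emph{Type~3.}
Write $g = T_1T_2 + h$. If $T_3,\ldots,T_n$ vanish at a point of
$\widehat{X}$, then $T_1 \ne 0$, hence $T_2 = 0$, and hence some
$S_j \ne 0$ there. So the following sections of degree $(1,1)$ define a
morphism $\varphi \colon X \to \PP_{n+m-3}$:
$$
[t_3 : \ldots : t_n : s_1 : \ldots : s_m]
\ = \
[T_3 : \ldots : T_n : T_1S_1 : \ldots : T_1S_m].
$$
We check on charts that $\varphi$ is the blowing-up along
$V(h(t),s_1,\ldots,s_m)$. The chart $s_j \ne 0$ misses this center. Over
it, we normalize $T_1 = S_j = 1$ and eliminate $T_2 = -h$, so $\varphi$
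is an isomorphism there.

Over the chart $U$ given by $t_i \ne 0$, we normalize $T_i = 1$. The
remaining group $\KK^*$ acts with weight $-1$ on $T_1$, with weight $1$
on the non-zero vector $z = (T_2,S_1,\ldots,S_m)$, and trivially on
$T_3,\ldots,T_n$. The quotient of the pairs $(T_1,z)$ is the
tautological bundle over $\PP_m$, via $(T_1,z) \mapsto (T_1z,\KK z)$.
The equation $g = 0$ says $T_1z = (-h,s_1,\ldots,s_m)$. Therefore
$$
\varphi^{-1}(U)
\ \cong \
\{(p,\lambda) \in U \times \PP_m; \ (-h,s_1,\ldots,s_m)(p) \in \lambda\}.
$$
Since $h,s_1,\ldots,s_m$ cut out the center transversally, this is the
blowing-up of~$U$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three} and Corollary~\ref{cor:fano}}
\label{sec:three}

We project the degrees along an ample class to a plane, as one does with
Gale diagrams in the toric case~\cite{Ba}. The additional point is that
the line through the image of $\mu$ separates the two factors of each
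monomial.

\begin{proof}[Proof of Theorem~\ref{thm:three}, Part I]
Let $X$ be a smooth full intrinsic quadric of Picard number three,
presented as in Lemma~\ref{lem:normal} with $m=0$. Choose an ample class
$u$ not lying in the span of any two of $\mu,w_1,\ldots,w_n$. Let $\det$
be a determinant on $K/K^{\rm tors} \cong \ZZ^3$. Set
$l := \det(\,\cdot\,,u,\mu)$ and choose a linear form $l'$ with
$l'(u) = 0$ and $l'(\mu) = 1$. Then
$\pi := (l,l') \colon K_\QQ \to \QQ^2$ has kernel $\QQ u$, and
$\pi(\mu) = (0,1)$. By pointedness, $u \in \cone(F)$ is equivalent to
$0 \in \conv(\pi(F))$.

By the choice of $u$, we have $l(w_i) = 0$ only if
$w_i \in \QQ_{>0}\mu$. Write the monomials whose factors are not of this
kind as $x_iy_i$, $i \in I$, with $l(x_i) = -l(y_i) > 0$. Then
$$
\pi(x_i) \ = \ l(x_i) \cdot (1,q_i),
\qquad
\pi(y_i) \ = \ - l(x_i) \cdot (1,p_i),
\qquad \text{where } p_i < q_i.
$$
The choice of $u$ also gives $q_i \ne p_j$ for all $i,j$. Write
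$i \prec j$ if $q_i < p_j$, that is, if the interval $[p_i,q_i]$ lies to
the left of $[p_j,q_j]$. This is a strict partial order with the
following properties.
\begin{itemize}
\item[(a)] Every relevant set contains some $x_i,y_j$ with $i \prec j$.
\item[(b)] Let $i \prec j$ and $k \ne i,j$. If $k \not\prec j$, then
$\{x_i,y_j,x_k\}$ is relevant. If $i \not\prec k$, then
$\{x_i,y_j,y_k\}$ is relevant.
\end{itemize}
Indeed, a non-trivial non-negative relation
$\sum c_i(1,q_i) - \sum d_j(1,p_j) + e(0,1) = 0$ has
$\sum c_i = \sum d_j > 0$ and $\sum c_iq_i \le \sum d_jp_j$, which
gives~(a). In~(b), we have $q_i < p_j < q_k$ and $p_k < q_i < p_j$,
respectively. Let $L$ be the set of all $i$ and $M$ the set of all $j$
that occur in a relation $i \prec j$. By~(a) and~(S1), we have
$|L|,|M| \ge 2$.

For $i \prec j$, the class $u$ is a strictly positive combination of
$\deg(x_i),\deg(y_j),\mu$. So $\{x_i,y_i,x_j,y_j\}$ is relevant, and
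these three elements generate $K$. Thus $K \cong \ZZ^3$, and
$l(x_i) > 0$ fixes the sign in
\begin{equation}
\label{eq:basis}
\det(x_i,y_j,\mu) \ = \ 1 \qquad \text{for all } i \prec j.
\end{equation}
In particular, $\mu$ is primitive and hence is not a sum of two lattice
points on its ray. Consequently, $g = \sum_{i \in I} x_iy_i$.

There is no chain $i \prec j \prec k$. Otherwise, $\{x_i,y_j,x_k\}$ and
$\{y_i,x_j,y_k\}$ are relevant by~(b). Multilinearity gives
$$
\det(x_i,y_j,x_k) + \det(y_i,x_j,y_k)
=
\det(\mu,y_j,x_k) + \det(x_i,\mu,x_k) + \det(x_i,y_j,\mu).
$$
By~(S2) and~\eqref{eq:basis}, all five terms are $\pm 1$, which is
impossible modulo two. So $L$ and $M$ are disjoint.

Fix $i \prec j$ and set $\psi := \det(x_i,y_j,\,\cdot\,)$. Then
$\psi(\mu) = 1$ and $\psi(u) > 0$, so $\psi(z) = 1$ holds whenever
$\{x_i,y_j,z\}$ is relevant. As $\psi(x_k) + \psi(y_k) = 1$, the two
sets in~(b) cannot both be relevant. Hence every $k \in I$ satisfies
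$k \prec j$ or $i \prec k$. It follows that $I = L \cup M$ and that
$k \prec j$ for all $k \in L$. Since $j \in M$ was arbitrary, every
element of $L$ precedes every element of $M$. Moreover, (b) gives
$\psi(y_k) = 1$ for $k \in L \setminus \{i\}$ and $\psi(x_k) = 1$ for
$k \in M \setminus \{j\}$. So $\psi$ vanishes on
$$
A \ := \ \{x_k; \ k \in L\},
\qquad
B \ := \ \{y_k; \ k \in M\}.
$$

By~\eqref{eq:basis}, Lemma~\ref{lem:kl} applies to the degrees of $A$
and $B$ in the lattice $\ker(\psi)$. After exchanging $A$ and $B$ if
necessary, we find coordinates on $K = \ker(\psi) \oplus \ZZ\mu$ in
which the degrees of $A$ are $(0,1,0)$, those of $B$ are $(1,c,0)$ with
smallest value $c=0$ and largest value $c=a$, and $\mu = (1,a,1)$. Each
monomial has exactly one factor in $A \cup B$, and $|A|,|B| \ge 2$. So
renumbering gives the stated degrees, with $T_1,T_3 \in A$ and
$T_6,T_7 \in B$. By~(b), the sets $\{T_1,T_6,T_4\}$ and
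$\{T_1,T_6,T_8\}$ are relevant. Thus $u$ lies in the stated cone, and by
its choice it lies in the interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}, Part II]
Take data as in the theorem. The stated cone is
\begin{equation}
\label{eq:tau}
\tau \ = \ \{v \in \QQ^3; \ v_2 - a(v_1+v_3) \ge 0, \ v_1 - v_3 \ge 0, \ v_3 \ge 0\}.
\end{equation}
Let $u \in \tau^\circ$ be a lattice point. Let $A$ and $B$ consist of
the variables with degrees of the form $(0,1,0)$ and $(1,c,0)$,
respectively, and let $C$ consist of the others. The three linear forms
in~\eqref{eq:tau} are positive on $u$ and non-positive on the variables
outside $A$, $B$ and $C$, respectively. So a relevant set meets $A$, $B$
and $C$. Conversely, one degree from each of $A$, $B$, $C$ gives a
lattice basis, whose cone contains $\cone(w_1,w_2,w_6)$ or
$\cone(w_1,w_6,w_8)$, and hence $\tau$.

Thus the relevant sets are the supports meeting $A$, $B$ and $C$, and
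(S1)--(S3) follow as in Section~\ref{sec:geometry}. All degrees have
positive coordinate sum, so Proposition~\ref{prop:cox}~(ii) applies to
$X = \widehat{X}/H$. The relevant sets $\{T_1,T_4,T_6\}$ and
$\{T_1,T_6,T_8\}$ show $\tau_X = \tau$.

The variables of $A \cup B$ map $X$ to the toric variety
$((\KK^A \setminus \{0\}) \times (\KK^B \setminus \{0\}))/(\KK^*)^2$, a
projectivized split bundle of rank $|B| \ge 2$ over $\PP_{|A|-1}$. Over
a chart $x = y = 1$ with $x \in A$ and $y \in B$, the equation $g$ is
linear in the fiber coordinates $C$ and has a coefficient equal to one.
So the preimage of the chart is its product with $\PP_{n/2-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
Present the Cox ring as in Lemma~\ref{lem:normal} with $m=0$. For a
complete intersection Cox ring, the anticanonical class is the sum of
the generator degrees minus the sum of the relation
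degrees~\cite[Prop.~3.3.3.2]{ADHL}. Here it equals $(n-2)\mu/2$ in
$K_\QQ$, so we may take $u = \mu$. Then the variables of any two
monomials form a relevant set, and $K$ is generated by three elements.

Rank three is impossible, because $\mu = (1,a,1)$ is not an interior
point of the cone~\eqref{eq:tau}. In rank two, we have Type~4 with
$m=0$, which is the flag variety. Let $K$ have rank one. If $g$ were a
sum of squares, then $w_1,w_2$ would generate $K$, and
$K^{\rm tors} = \{0,w_2-w_1\}$ would not contain $w_3-w_1$. So $T_1T_2$
is a monomial of $g$. Each variable that is not squared forms a relevant
set by itself. Hence $K = \ZZ$, $\mu = 2$ and all $w_i$ equal one. Thus
$X = V(g) \subseteq \PP_{n-1}$ with $n \ge 5$.
\end{proof}

\end{document}
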